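\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Harmonic chains that obey Fourier's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a sequence of masses tending to $1$ for which the harmonic chain, with Langevin baths at its two ends and no noise in the bulk, satisfies the stationary Fourier law. The current through $N$ sites is asymptotic to $\kappa(T_L-T_R)/N$, and the steady state is in local equilibrium with a linear temperature profile. This holds, with the same $\kappa$, for every macroscopic piece of the chain.
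\end{abstract}

\tableofcontents

\section{Introduction}

When the ends of a bar of length $N$ are held at temperatures $T_L$ and $T_R$, Fourier's law predicts a steady state with three features. A basic problem of statistical mechanics, discussed at length by Bonetto, Lebowitz and Rey-Bellet \cite{BLR}, is to find them in a Hamiltonian system that meets the reservoirs only at its ends. Does $N$ times the heat current have a finite nonzero limit? Is the state locally a Gibbs state? Does the local temperature solve the stationary heat equation?

\medskip

Fourier's law has been proved for chains that are randomized in the bulk, by self-consistent reservoirs \cite{BLL} or by a conservative noise \cite{BO}. For deterministic bulk dynamics, the heat equation has been derived for a chain driven by an external chaotic field \cite{CLO}, and Fourier's law for a ball-piston chain in a limit of rare collisions \cite{BP}.

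\medskip

Here we consider harmonic chains with unequal masses, in the setting of Casher and Lebowitz \cite{CL}. They are the standard examples of the failure of Fourier's law. For equal masses the current does not decay and the temperature is flat in the bulk \cite{RLL}. For independent masses, Ajanki and Huveneers \cite{AH} proved that the mean current has order $N^{-3/2}$. In localized chains the profile is a step \cite{DDHS}. The physics literature predicts a current of order $1/N$ for special baths \cite{Dhar}, for masses with special long-range correlations \cite{HIT}, and for heavy-tailed springs \cite{AOI}; see also \cite{Reich} for masses graded along the sample. As far as we know, it was open whether any fixed sequence of masses has all three features. We show that one does.

\medskip

Given masses $(m_n)_{n\ge1}$ and integers $M\ge0$, $N\ge3$, the \emph{sample} $(M,N)$ is the chain with masses $m_{M+1},\dots,m_{M+N}$, unit springs, and fixed ends $q_0=q_{N+1}=0$. For $1\le n\le N$,
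\begin{equation}\label{dyn}
dq_n=\frac{p_n}{m_{M+n}}\,dt,\qquad
dp_n=(q_{n+1}-2q_n+q_{n-1})\,dt+\delta_{n,1}\,dF_L+\delta_{n,N}\,dF_R .
\end{equation}
Here $dF_L=-\lambda\,dq_1+\sqrt{2\lambda T_L}\,dW_L$ and $dF_R=-\lambda\,dq_N+\sqrt{2\lambda T_R}\,dW_R$, with independent Brownian motions $W_L,W_R$. There is a unique steady state $\langle\cdot\rangle$, and it is centered Gaussian. Set
\[
X_n=p_n/\sqrt{m_{M+n}},\qquad X_{n+1/2}=q_{n+1}-q_n .
\]
In the Gibbs state of the infinite chain at temperature $T$, these variables are independent centered Gaussians of variance $T$. The steady current is the power supplied by the left bath, $J=\lambda m_{M+1}^{-1}(T_L-\langle X_1^2\rangle)$.

\begin{thm}\label{main}
For each $\eps_0\in(0,1/2]$ there is a sequence of masses with $|m_n-1|\le\eps_0$ and $m_n\to1$ that has the following property. Fix any $\lambda,T_L,T_R>0$, and let $N\to\infty$ with any $M=M(N)\in[0,N\log N]$. Then
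\begin{equation}\label{current}
NJ\longrightarrow\kappa\,(T_L-T_R),\qquad\kappa=\frac{\lambda}{3\pi}.
\end{equation}
Moreover, if $n=n(N)$ is an integer with $n/N\to\theta\in(0,1)$, then for each fixed $R$ the variables $X_{n+j/2}$, $|j|\le R$, converge in law to independent centered Gaussians of variance
\begin{equation}\label{profile}
T(\theta)=(1-\theta)T_L+\theta T_R .
\end{equation}
\end{thm}

The classical setting is $M=0$. Allowing other values of $M$ shows that the chain is macroscopically homogeneous: a piece $[aN,bN]$ has resistance asymptotic to $(b-a)N/\kappa$, so that resistances add in series.

\medskip

Let us be clear about the scope of the theorem. The masses are designed for the purpose, and they do not form a stationary sequence. As is usual for harmonic chains with fixed ends, the current depends on the friction $\lambda$, so $\kappa$ is not a property of the bulk alone. The current is carried by low frequencies, while the profile is set by all the others. We make no claim about the time-dependent heat equation or the Green--Kubo formula, and the part of the challenge of \cite{BLR} that asks for a physically realistic interacting model is untouched.

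\subsection*{Idea of the construction}

Suppose that, at a given frequency, the sample contains one reflector that is much stronger than all the others together. Then the waves of this frequency have temperature $T_L$ on its left and $T_R$ on its right. This is a step, as in \cite{DDHS}. We use reflectors that act only on a narrow band of frequencies, and we place them independently for different bands. If the strongest one is uniformly distributed in the sample, the steps average to \eqref{profile}.

The difficulty is to achieve this for all samples at once. The dominant reflector of $[0,x]$ must be replaced at rate $dx/x$, and each new one must outweigh all the earlier ones. The total strength, measured by the logarithm of the norm of a transfer matrix, therefore doubles about $\log x$ times before $x$. On the other hand, $x$ sites can only provide a strength $O(x)$. There is room because $2^{\log x}$ is much smaller than $x$.

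\medskip

For the current, we block the wave number $k$ at rate $k^3$ per site when $k$ is small, and we block all larger $k$. A transparent band carries a current $\frac\lambda\pi k^2\,dk$ per unit of temperature difference, and $\int_0^\infty k^2e^{-k^3N}dk=1/(3N)$.

\medskip

The reflectors are chirped Bragg gratings, a device from optics \cite{Oue}. We study them with Pr\"ufer variables \cite{KLS} and transformations of Harris--Lutz type \cite{HL}. Their strengths are assigned along a Cartesian tree \cite{Vui}. We build the masses in Section~\ref{S2}, prove \eqref{profile} in Section~\ref{S3}, and prove \eqref{current} in Section~\ref{S4}. Decimal exponents such as $0.69$ are exact numbers, and $C$ denotes constants that may change from line to line.

\section{Construction of the masses}\label{S2}

\subsection{Chirped gratings}

Write $m_n=1+\xi_n$, with $|\xi_n|\le1/2$. A vibration of frequency $\omega>0$ solves
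\begin{equation}\label{eq}
u_{n+1}+u_{n-1}=(2-\omega^2m_n)u_n .
\end{equation}
Set $U_n=(u_{n+1},u_n)$. For an interval of sites $H=[n_1+1,n_2]$, let $\cM_H$ be the transfer matrix that sends $U_{n_1}$ to $U_{n_2}$.

When $\omega<2$ we write
\[
\omega=2\sin(k/2),\quad k\in(0,\pi),\qquad k^*=\min(k,\pi-k),\qquad\tau=\tan(k/2).
\]
For a real solution, define $\rho_n\in\mathbb C$ by $u_n=\Im(\rho_ne^{\ii kn})$ and $u_{n-1}=\Im(\rho_ne^{\ii k(n-1)})$. Then
\begin{equation}\label{amp}
|\rho_n|^2\sin^2k=u_n^2+u_{n-1}^2-2u_nu_{n-1}\cos k,
\end{equation}
and \eqref{eq} becomes
\begin{equation}\label{prufer}
\rho_{n+1}=(I+V_n)\rho_n,\qquad V_n\rho=\ii\tau\xi_n\big(\rho-e^{-2\ii kn}\bar\rho\big).
\end{equation}
The real-linear maps $I+V_n$ have determinant $1$. Let $\Lambda_k(H)\ge0$ be the logarithm of the norm of their ordered product over $H$. For adjacent intervals,
\begin{equation}\label{tri}
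|\Lambda_k(H_1)-\Lambda_k(H_2)|\le\Lambda_k(H_1\cup H_2)\le\Lambda_k(H_1)+\Lambda_k(H_2).
\end{equation}
By \eqref{prufer} and \eqref{amp},
\begin{equation}\label{crude}
\Lambda_k(H)\le2\tau\sum_{n\in H}|\xi_n|,\qquad
\big|\Lambda_k(H)-\log\|\cM_H\|\big|\le\log\frac2{\sin k}.
\end{equation}

A \emph{chirp} of amplitude $g$ and strength $B$, sweeping $[\nu^-,\nu^+]\subset(0,\pi/2]$, is a block of sites on which
\[
\xi_n=g\cos\Theta_n,\qquad\Theta_{n+1}-\Theta_n=2\nu_n,\qquad
\nu_n=\nu^-+s(n-n_0),\qquad s=\frac{\pi g^2}{8B}.
\]
Here $n\ge n_0$ runs over the sites with $\nu_n\le\nu^+$, and the initial phase is arbitrary. A chirp has at most $1+4Bg^{-2}$ sites, and any subinterval of a chirp is a chirp. Given $k$, put
\[
\eps=g\tau,\qquad b=B\tau^2=\frac{\pi\eps^2}{8s}.
\]
The next two propositions say that $\Lambda_k$ is close to $b$ when the chirp sweeps over $k^*$, and much smaller otherwise. The quantity $b$ is the usual Landau--Zener exponent.

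\begin{pro}\label{off}
There is an absolute constant $C$ with the following property. Let $H$ be a chirp on which $d_n:=\min(\nu_n,|\nu_n-k^*|)\ge d$. If $d\ge C\eps$ and $k^*\ge\eps$, then
\[
\Lambda_k(H)\le C\,\frac\eps d\,(1+b).
\]
\end{pro}

\begin{proof}
If $k>\pi/2$, then $\bar\rho_n$ satisfies \eqref{prufer} with $k^*$ in the exponent and $\Theta_n+\pi$ in place of $\Theta_n$. So we may assume $k=k^*$, keeping $\eps$ as an independent parameter.

We first describe a summation by parts. Let $\chi_d(\varphi)=(e^{2\ii\varphi}-1)^{-1}$ if $\dist(\varphi,\pi\Z)\ge d$, and $\chi_d(\varphi)=0$ otherwise. The supremum and the total variation of $\chi_d$ on $[-2\pi,2\pi]$ are at most $C/d$. Consider a term
\[
W_n\rho=a_ne^{\ii\psi_n}\rho\quad\text{or}\quad W_n\rho=a_ne^{\ii\psi_n}\bar\rho,
\qquad\psi_{n+1}-\psi_n=2\varphi_n,
\]
with $\varphi_n$ monotone. Its \emph{$d$-corrector} is $Q_n=\chi_d(\varphi_n)W_n$. We have $Q_{n+1}-Q_n=W_n+R_n$, where
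\begin{equation}\label{rem}
\|R_n\|\le|a_{n+1}\chi_d(\varphi_{n+1})-a_n\chi_d(\varphi_n)|+|a_n|\mathbf 1_{\{\dist(\varphi_n,\pi\Z)<d\}} .
\end{equation}
We combine this with the identity, valid for any $W$,
\begin{multline}\label{conj}
(I+Q_{n+1})^{-1}(I+W)(I+Q_n)\\
=I+(I+Q_{n+1})^{-1}\big(W+WQ_n-Q_{n+1}+Q_n\big).
\end{multline}

The map $V_n$ is a sum of four terms with constant coefficients of size $\eps/2$. Their phases are $\pm\Theta_n$ and $\pm\Theta_n-2kn$, so $\varphi_n=\pm\nu_n$ or $\pm\nu_n-k$. All these are at distance at least $d_n$ from $\pi\Z$. Let $Q_n$ be the sum of the four $d$-correctors. Then $\|Q_n\|\le C\eps/d_n$ on $H$, and $\sum\|R_n\|\le C\eps/d$. Since $\nu_n$ moves at speed $s$,
\begin{equation}\label{sum}
\sum_{n\in H}\frac{\eps^3}{d_n^2}\le C\eps^3\Big(\frac1{d^2}+\frac1{sd}\Big)\le C\mathcal E,
\qquad\mathcal E:=\frac\eps d(1+b).
\end{equation}
By \eqref{conj}, the new steps are $I+V_nQ_n+E_n$, with $\|E_n\|\le C(\|R_n\|+\eps^3/d_n^2)$. Thus $\sum\|E_n\|\le C\mathcal E$.

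Now $V_nQ_n$ is the sum of a complex scalar $z_n$ and of antilinear terms with phases $j\Theta_n-2kn$, $j\in\{0,\pm2\}$. Both $z_n$ and the coefficients of these terms are $O(\eps^2/d_n)$, and the coefficients have total variation $O(\eps^2/d)$. Let $Q'_n$ be the sum of the $\eps$-correctors of the antilinear terms, so that $\|Q'_n\|\le C\eps/d_n$ on $H$. The indicator in \eqref{rem} vanishes for $j=0$, because $k\ge\eps$. For $j=\pm2$ it is nonzero at no more than $C(1+\eps/s)$ sites. The remainders therefore satisfy
\[
\sum\|R'_n\|\le C\frac\eps d+C\Big(1+\frac\eps s\Big)\frac{\eps^2}d\le C\mathcal E .
\]
A second use of \eqref{conj} and \eqref{sum} turns the steps into $(1+z_n)(I+E'_n)$, where $\|E'_n\|\le1/4$ and $\sum\|E'_n\|\le C\mathcal E$.

Let $Z=\prod|1+z_n|$. The product of the new steps has norm at most $Ze^{C\mathcal E}$ and determinant at least $Z^2e^{-C\mathcal E}$. It differs from the original product, which has determinant $1$, by left and right factors $I+O(\eps/d)$. Hence $Z\le e^{C\mathcal E}$, and the proposition follows.
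\end{proof}

\begin{pro}\label{on}
For each $\eta>0$ there is a $C_\eta$ with the following property. If $H$ is a chirp with $b\ge C_\eta$ and $\min(\nu^-,k^*,\frac\pi2-k^*)\ge C_\eta\eps$, then $\Lambda_k(H)\le(1+\eta)b$. If in addition $[k^*-\eps,k^*+\eps]\subset[\nu^-,\nu^+]$, then $\Lambda_k(H)\ge(1-\eta)b$.
\end{pro}

\begin{proof}
Again assume $k=k^*$. Fix a large $K$ and a small $\delta>0$. Below, $o(\cdot)$ refers to the limit $C_\eta\to\infty$ with $K$ and $\delta$ fixed. The sites with $|\nu_n-k|>K\eps$ form at most two intervals, and each has $\Lambda_k\le Cb/K$ by Proposition~\ref{off}.

At the remaining sites, put $d=\min(k,\frac\pi2-k)$. The three terms of $V_n$ with phases $\pm\Theta_n$ and $-\Theta_n-2kn$ have $\dist(\varphi_n,\pi\Z)\ge d/2$. We remove them with their $(d/4)$-correctors and \eqref{conj}. The error is $O(\eps^2/d+\eps s/d^2)=o(\eps)$ per site, and the steps become
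\[
\rho\mapsto\rho-\tfrac{\ii\eps}2e^{\ii(\Theta_n-2kn)}\bar\rho+o(\eps)|\rho| .
\]
After the rotation $\rho_n=e^{\ii(\Theta_n/2-kn-\pi/4)}\zeta_n$, they are
\[
I+\tfrac\eps2A(t_n)+o(\eps),\qquad A(t)\zeta=\bar\zeta-\ii t\zeta,\qquad t_n=\frac{2(\nu_n-k)}\eps .
\]
Note that $A(t)$ is traceless, $A(t)^2=(1-t^2)I$, and $t_{n+1}-t_n=\pi\eps/(4b)=o(\eps)$. There are $O(Kb/\eps)$ steps, so errors of size $o(\eps)$ add up to $o(b)$.

The sites where $t_n$ is within $\delta$ of $\pm1$ form two intervals with $\Lambda_k\le C\delta b+o(b)$. On each of the three remaining ranges of $t$, the map $A(t)$ is smoothly conjugate to a map $D(t)$ which is antisymmetric if $|t|>1$, and equal to $\sqrt{1-t^2}\,\mathrm{diag}(1,-1)$ if $|t|<1$. The conjugated steps are $I+\frac\eps2D(t_n)+o(\eps)$. The ranges with $|t|>1$ thus contribute $o(b)$.

On the range $|t|\le1-\delta$, the steps have norm $1+\frac\eps2\sqrt{1-t_n^2}+o(\eps)$. They also preserve the cone $\{|y|\le|x|\}$, and on this cone they multiply $|x|$ by a factor of the same form. This range therefore has $\Lambda_k=\sum\frac\eps2\sqrt{1-t_n^2}+o(b)$. If the whole range is swept, the sum is
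\[
\frac{2b}\pi\int_{-1+\delta}^{1-\delta}\sqrt{1-t^2}\,dt+o(b)=(1+O(\delta)+o(1))\,b,
\]
and otherwise it is smaller. We conclude with \eqref{tri}, choosing $K$ and $\delta$ first.
\end{proof}

\subsection{Placing the blocks}

The masses will equal $1$ outside a sparse family of blocks of three kinds: barriers, shutters and walls. Each block has an \emph{anchor} $x>0$ and starts at the site $\lceil x\rceil$. The anchors come from independent Poisson processes, and we shall see that almost every realization works.

We begin with the barriers. For $j\ge1$, set $Y_j=\exp(2^j)$ and cut $[0,\pi/2)$ into $2^{8j}$ equal half-open intervals, the \emph{cells} of generation $j$. To each such cell attach a Poisson process on $(0,\infty)\times[Y_j,Y_{j+1})$ with intensity $y^{-2}dx\,dy$. We write its points as $\alpha=(x_\alpha,y_\alpha)$, call $y_\alpha$ the height, and say that $\alpha$ has generation $j$. For $\nu\in[0,\pi/2)$, let $\Pi(\nu)$ be the union of the processes of the cells that contain $\nu$. It is a Poisson process with the same intensity on $(0,\infty)\times[Y_1,\infty)$.

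A point is \emph{kept} if $x_\alpha\le y_\alpha\log^3y_\alpha$. The anchors of the barriers are the abscissae of the kept points.

For distinct $\alpha,\beta\in\Pi(\nu)$, write $\beta\prec\alpha$ if $\alpha$ is the highest point of $\Pi(\nu)$ with abscissa between $x_\alpha$ and $x_\beta$, endpoints included. This relation is transitive. For kept $\alpha\in\Pi(\nu)$ define, by induction on the height,
\begin{equation}\label{rec}
B_\alpha(\nu)=y_\alpha^{3/4}+1.01\sum_{\beta\prec\alpha,\ \beta\text{ kept}}B_\beta(\nu).
\end{equation}

Next, for $l\ge1$ set
\[
k_l=\exp(-l^{1/20}),\qquad I_l=[k_{l+1},k_l],\qquad\delta_l=k_l/l .
\]
Thus $|I_l|\sim\frac1{20}k_l\,l^{-19/20}$, which is much larger than $\delta_l$ for large $l$. The anchors of the shutters of type $l$ form a Poisson process of intensity $k_l^3$ on the set
\begin{equation}\label{allowed}
\{x\ge3:\ x^{-0.34}\le k_l\le x^{-1/3}\log^4x\}.
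\end{equation}
Finally, the anchors of the walls form a Poisson process of intensity $x^{-1}\log^4x$ on $[3,\infty)$.

\begin{lem}\label{size}
Almost surely, the following statements hold.
\begin{enumerate}[(i)]
\item For large $X$, every point with $x_\alpha\le X$ has $y_\alpha\le X\log^{12}X$.
\item For large $X$, there are at most $\log^CX$ anchors in $(0,X]$. If $x$ is a large anchor, there is no other anchor in $[x,x+x^{0.9}]$.
\item If $\alpha$ is kept, of generation $j$, and $y_\alpha$ is large, then $B_\alpha(\cdot)$ is constant on each cell of generation $j+1$ in the cell of $\alpha$, and $B_\alpha\le y_\alpha^{3/4}\log^Cy_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
At height $y$ there are at most $\log^8y$ cells. So the expected number of points with $x_\alpha\le X$ and $y_\alpha\ge Y$ is at most $CXY^{-1}\log^8Y$. In particular, each strip $x\le X$ contains finitely many points. Taking $X=2^{r+1}$ and $Y=2^rr^{11}$, we get (i) from the Borel--Cantelli lemma.

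The same estimate and \eqref{allowed} show that the anchors of all kinds form a Poisson process whose intensity is at most $x^{-1}\log^Cx$ for large $x$. The first part of (ii) follows from Markov's inequality at $X=2^r$. The second holds because $\int^\infty x^{-2}x^{0.9}\log^Cx\,dx<\infty$.

The number $B_\alpha(\nu)$ depends only on points with abscissa at most $y_\alpha\log^3y_\alpha$. By (i) these have height less than $Y_{j+2}=Y_{j+1}^2$. This gives the first part of (iii).

For the bound, choose $r$ with $2^{r-1}<y_\alpha\le2^r$. Let $D(\beta)$ be the number of kept $\gamma\in\Pi(\nu)$ with $\beta\prec\gamma$ and $y_\gamma\le2^r$. Expand \eqref{rec} as a sum over chains $\beta\prec\dots\prec\alpha$. The elements of a chain other than $\beta$ form a subset of the points counted by $D(\beta)$, so
\begin{equation}\label{chains}
B_\alpha(\nu)\le\sum_{\beta\text{ kept},\ y_\beta\le y_\alpha}y_\beta^{3/4}\,(2.01)^{D(\beta)} .
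\end{equation}

Fix $\nu$ and condition on a point $\beta$ (Mecke's formula \cite{LP}). The points $\gamma\succ\beta$ to its right are the successive records of height. After a record of height $y$, the next one exceeds $t>y$ with probability $y/t$. Hence the logarithms of their heights form a Poisson process of rate $1$, started at $\log y_\beta$. On the left, the records form an initial segment of such a process. A Poisson variable $P$ of mean $a$ satisfies
\[
\mathbb P(P>1.07a+t)\le e^{-t/10},
\]
because $e^{0.1}-1<0.107$. So, outside an event of probability $2r^{-15}$, there are at most $1.07\log(2^r/y_\beta)+150\log r$ records on the right with height at most $2^r$, and at most $C\log r$ records on the left with height at most $r^{16}y_\beta$.

The expected number of kept $\beta\in\Pi(\nu)$ with $y_\beta\le2^r$ is at most $r^4$. As above, (i) shows that $D(\beta)$ is unchanged when $\nu$ varies in a cell of generation $j'+1$, where $Y_{j'}\le2^r<Y_{j'+1}$. So it suffices to consider $Cr^8$ values of $\nu$, and the Borel--Cantelli lemma applies. By (i), all the records to the left of a kept $\beta$ have height at most $y_\beta\log^{16}y_\beta$, except for finitely many $\beta$, each of which has finitely many points to its left. We conclude that for large $r$,
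\[
D(\beta)\le1.07\log(2^r/y_\beta)+C\log r .
\]
Since $1.07\log2.01<3/4$, each term of \eqref{chains} is at most $2^{3r/4}r^C$. By (ii) there are at most $r^C$ terms.
\end{proof}

We can now describe the blocks. All the chirps in a block with anchor $x$ have amplitude $g=x^{-1/20}$.

\begin{itemize}
\item The \emph{barrier} of a kept point $\alpha$ of generation $j$ is a succession of chirps, one for each cell $I'$ of generation $j+1$ inside the cell of $\alpha$, except the cell that contains $0$. This chirp sweeps $\overline{I'}$ with strength $B_\alpha(I')$.
\item A \emph{shutter} of type $l$ is a chirp of strength $x^{0.69}$ that sweeps the interval $[k_{l+1}-\delta_l,k_l+\delta_l]$.
\item A \emph{wall} starts with a chirp of strength $x^{0.69}$ that sweeps $[x^{-1/3}\log^2x,\pi/2]$. With $\eta=\log^{-30}x$, it continues with $2\lceil\eta^{-3}\rceil$ sites where $\xi_n=\eta$, and as many where $\xi_n=(-1)^n\eta$.
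\end{itemize}

We use only the anchors $x\ge x_0$, where $x_0$ is large and depends on the realization and on $\eps_0$. By Lemma~\ref{size}, a block has at most $x^{0.85}\log^Cx$ sites, so the blocks are disjoint. We set $\xi_n=0$ outside the blocks. Then $|\xi_n|\le\eps_0$ for all $n$, and
\begin{equation}\label{decay}
|\xi_n|\le C\log^{-30}(n+1).
\end{equation}

\subsection{The blocks in a sample}

Consider a sample with $M\le N\log N$, and define
\[
r=\lfloor\log_2N\rfloor,\qquad k_-=2^{-r/3}/r,\qquad k_+=2^{-r/3}r .
\]
A block is \emph{inside} the sample if it lies in $[M+2,M+N-1]$. An index $l$ is \emph{open} if $I_l$ meets $[k_-,k_+]$ and no shutter of type $l$ meets the sample.

\begin{lem}\label{stat}
Almost surely, the following statements hold along every sequence of samples with $N\to\infty$ and $M\le N\log N$.
\begin{enumerate}[(i)]
\item Let $n/N\to\theta\in(0,1)$. There are sets $F^\pm\subset[0,\pi/2)$, each a union of at most $C\log^8N$ intervals, whose indicators converge weakly to $1-\theta$ and $\theta$ respectively, with the following property for large $N$. For $\nu\in F^+$ (resp.\ $F^-$) there is a kept $\alpha\in\Pi(\nu)$ with $y_\alpha\ge2^r/r$ whose barrier is inside the sample and to the right (resp.\ left) of the site $M+n$. Moreover $\beta\prec\alpha$ for every other $\beta\in\Pi(\nu)$ whose barrier meets the sample.
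\item We have $N\sum_{l\text{ open}}\int_{I_l}k^2dk\to1/3$.
\item For large $N$ there are, inside the sample, a wall with anchor at least $N/2$ and a shutter of each type $l$ such that $I_l$ meets $[k_+,r^2k_+]$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Delta=2^r/r$ and consider the grid $\Delta\Z\cap[0,r2^{r+2}]$. The blocks anchored in this range are much shorter than $\Delta$.

Take grid points $a_1\le a_2<a_3\le a_4$ with $2^r\le a_4-a_1\le2^{r+2}$; there are $O(r^5)$ choices. Let $F$ be the set of $\nu$ such that the highest point of $\Pi(\nu)$ over $[a_1,a_4]$ lies over $[a_2,a_3]$ and has height at least $\Delta$. Such a point is kept when $r$ is large. For each $\nu$,
\[
\mathbb P(\nu\in F)=\frac{a_3-a_2}{a_4-a_1}+O(e^{-r}).
\]
Let $Y_j\le\Delta<Y_{j+1}$. The cells of generation $j$ have length $O(r^{-8})$, and their intersections with $F$ are independent. So for a fixed interval $I$, the variance of $|F\cap I|$ is $O(r^{-8})$. By the Chebyshev inequality and the Borel--Cantelli lemma, for large $r$ the length $|F\cap I|$ is within $r^{-1/2}$ of its mean for all choices of grid points. Almost surely this holds for each $I$ with rational endpoints. By Lemma~\ref{size}(i), $F$ is a union of cells of generation $j+1$.

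To get (i), choose $a_1$ within $2\Delta$ of $M$ and $a_4$ within $2\Delta$ of $M+N$, so that $[a_1,a_4]$ contains the anchors of all the blocks that meet the sample. Choose $[a_2,a_3]$ by shrinking $[M+n,M+N]$, or $[M,M+n]$, by between $\Delta$ and $2\Delta$ at each end.

For (ii), let $w_l=\int_{I_l}k^2dk$. Let $H$ be an interval with endpoints on the grid and $2^{r-1}\le|H|\le2^{r+2}$; there are $O(r^3)$ choices. Let $Z(H)$ be the sum of the $w_l$ over those $l$ such that $I_l$ meets $[k_-,k_+]$ and $H$ contains no anchor of type $l$. For these $l$, the restriction \eqref{allowed} only removes from $H$ the points $x<k_l^{-1/0.34}$, and this changes the mean number of anchors by $o(1)$. Since $|I_l|/k_l=O(r^{-19})$,
\[
\mathbb EZ(H)=(1+o(1))\int_{k_-}^{k_+}k^2e^{-k^3|H|}\,dk+o(2^{-r})=\frac{1+o(1)}{3|H|}.
\]
The variance is at most $(\max w_l)\sum w_l\le C4^{-r}r^{-13}$. So almost surely, for large $r$, we have $|Z(H)-\mathbb EZ(H)|\le2^{-r}/r$ for all $H$. The sum in (ii) lies between the values of $Z$ on two such intervals of length $N+O(\Delta)$, and (ii) follows.

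Finally, $[M+N/2,M+3N/4]$ contains a grid interval of length at least $2^{r-3}$. In it, the mean number of anchors of walls is at least $cr^3$, and so is the mean number of anchors of each type considered in (iii). There are at most $r^C$ such intervals and types, so (iii) follows from the Borel--Cantelli lemma.
\end{proof}

From now on we fix a realization for which Lemmas~\ref{size} and \ref{stat} hold. This fixes the masses.

\section{Estimating the spectral measures and the temperature}\label{S3}

Fix $\lambda,T_L,T_R$ and a sequence of samples as in Theorem~\ref{main}. Constants may depend on these data, and $N$ is always large. We number the sites of the sample from $1$ to $N$, and write $m_n$ for $m_{M+n}$. Anchors keep their original positions.

\subsection{Decomposition by frequency}

We first recall the description of the steady state, which goes back to \cite{CL}. In the variables $X=(X_{1/2},X_1,\dots,X_{N+1/2})$, the system \eqref{dyn} reads
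\[
dX=AX\,dt+\sqrt{T_L}\,f_L\,dW_L+\sqrt{T_R}\,f_R\,dW_R .
\]
Here $f_L=\sqrt{2\lambda/m_1}\,e_1$, $f_R=\sqrt{2\lambda/m_N}\,e_N$, and $A$ is a tridiagonal matrix with
\[
A+A^T=-f_Lf_L^T-f_Rf_R^T .
\]
Let $v$ be the unit vector with zero momenta and equal strains. Then $Av=A^Tv=0$, and $X\perp v$ because the ends are fixed. An eigenvector in $v^\perp$ with a purely imaginary eigenvalue has $p_1=0$. It is then either static or a solution of \eqref{eq} with $q_0=q_1=0$, and in both cases it vanishes. So $A$ is stable on $v^\perp$.

For a real vector $w$, define measures on $(0,\infty)$ by
\[
\mu^L_w(d\omega)=\frac1\pi\big|w\cdot(-\ii\omega-A)^{-1}f_L\big|^2d\omega,
\]
and similarly $\mu_w^R$. Put $\mu_w=\mu^L_w+\mu^R_w$, and write $\mu_n$ when $w=e_n$. By Plancherel's theorem,
\begin{equation}\label{var}
\langle(w\cdot X)^2\rangle=T_L\,\mu^L_w(\R_+)+T_R\,\mu^R_w(\R_+).
\end{equation}
When $T_L=T_R=1$, the steady covariance is $I-vv^T$, and $\mu_w$ is the spectral measure of the process $w\cdot X$. Therefore
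\begin{equation}\label{cos}
(w\cdot v)^2+\int\cos(\omega t)\,\mu_w(d\omega)=w\cdot e^{tA}w\qquad(t\ge0).
\end{equation}
In particular $\mu_w$ has mass at most $|w|^2$, and $\mu_n$ is a probability measure for $1\le n\le N$.

Let $\Phi$ be minus the discrete Laplacian on $[1,N]$ with Dirichlet conditions, $\mathbf m$ the diagonal matrix of the masses, and $P$ the projection on the sites $1$ and $N$. Set
\[
G(z)=(\Phi-z^2\mathbf m-\ii\lambda zP)^{-1}.
\]
The vector $(-\ii\omega-A)^{-1}f_R$ is the response to a periodic force on the last particle. It consists of the variables $X$ of the motion $q_n=\sqrt{2\lambda}\,G_{nN}(\omega)e^{-\ii\omega t}$. The same holds for $f_L$, with $G_{n1}$.

Let $u^\pm$ be the solutions of \eqref{eq} with
\[
(u^-_1,u^-_0)=(1,\ii\lambda\omega),\qquad(u^+_N,u^+_{N+1})=(1,\ii\lambda\omega).
\]
Then $G_{nN}=G_{1N}u^-_n$ and $G_{n1}=G_{1N}u^+_n$ for $1\le n\le N$. In terms of the measure
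\[
\sigma(d\omega)=\frac{2\lambda^2}\pi\,\omega^2|G_{1N}(\omega)|^2d\omega,
\]
we obtain
\begin{equation}\label{key}
\mu^L_n=\frac{m_n}\lambda|u^+_n|^2\sigma,\qquad
\mu^R_n=\frac{m_n}\lambda|u^-_n|^2\sigma,\qquad
J=(T_L-T_R)\,\sigma(\R_+).
\end{equation}
The last identity follows from \eqref{var} with $w=e_1$.

The real $2\times2$ matrix whose columns are the real and imaginary parts of $U_n^\pm$ has determinant of modulus $\lambda\omega$ for all $n$. Writing $\cM_H$ as a quotient of two such matrices gives
\begin{equation}\label{wr}
\lambda\omega\,\|\cM_H\|\le|U^\pm_{n_1}|\,|U^\pm_{n_2}|\qquad\text{for }H=[n_1+1,n_2]\subset[1,N].
\end{equation}

Finally we compare $\mu_w$ with its analogue for the perfect infinite chain. The generator of that chain is $(A_0X)_n=X_{n+1/2}-X_{n-1/2}$ on $\ell^2(\frac12\Z)$. Define $\mu^0_w$ by $\int\cos(\omega t)\,d\mu_w^0=w\cdot e^{tA_0}w$. By the Fourier transform, $\mu^0_w$ is carried by $(0,2)$ and has a continuous density on $[0,\pi]$ in the variable $k$. This density is unchanged by integer translations of $w$, and equals $1/\pi$ when $w=e_n$. From now on we identify sets of values of $k$ with the corresponding sets of frequencies.

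\begin{lem}\label{bulk}
Let $w$ be the translate to the site $n$ of a fixed finitely supported vector, and let $R$ be large. Suppose that the sites within distance $R$ of $n$ lie in $[2,N-1]$ and satisfy $|\xi|\le\delta$. Then for $1\le T\le R/10$ and every interval $I\subset(0,\infty)$,
\[
|\mu_w(I)-\mu^0_w(I)|\le C\big(T\delta+Te^{-R}+T^{-1/2}\big).
\]
\end{lem}

\begin{proof}
Extend $A$ by zero. For $0\le t\le R/10$, the exponential series shows that the part of $e^{tA_0}w$ at distance more than $R-2$ from $n$ has norm $O(e^{-R})$. Since $\|e^{tA}\|\le1$, Duhamel's formula gives
\[
\|e^{tA}w-e^{tA_0}w\|\le Ct(\delta+e^{-R}).
\]
Esseen's smoothing inequality \cite[Chapter V, \S1]{Pet} states that, for two measures on $\R$ of equal mass, the distribution functions differ by at most
\[
C\int_{-T}^T\frac{|\widehat\mu(t)-\widehat\mu^0(t)|}{|t|}\,dt+C\sup_{|I|\le C/T}\mu^0(I).
\]
We apply it to the symmetrizations of $\mu_w+(w\cdot v)^2\delta_0$ and $\mu^0_w$, using \eqref{cos}. The last term is $O(T^{-1/2})$.
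\end{proof}

\subsection{Proof of local equilibrium}

Let $n/N\to\theta\in(0,1)$, and let $w$ be the translate to $n$ of a fixed finitely supported vector. Since the steady state is centered Gaussian, it suffices to prove that $\langle(w\cdot X)^2\rangle\to T(\theta)|w|^2$.

By Lemma~\ref{size}, the sample meets at most $\log^CN$ blocks. The barrier chirps among them have strength at most $N^{3/4}\log^CN$. They sweep unions of cells of a single generation $j_N$ with $2^{8j_N}\asymp\log^8N$, and never sweep the cell of this generation that contains $0$.

With $F^\pm$ from Lemma~\ref{stat}(i), let $E^\pm$ be the set of $k\in(0,\pi)$ such that $k^*\in F^\pm$ and:
\begin{itemize}
\item $1/\log N\le k^*\le\pi/2-1/\log N$;
\item $k^*$ is at distance at least $\log^{-9}N$ from the endpoints of the cells of generation $j_N$;
\item $k^*$ is not swept by the barrier chirp that contains the site $n$, if there is one.
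\end{itemize}
These conditions remove a set of length $o(1)$, and each $E^\pm$ is a union of $O(\log^8N)$ intervals. By \eqref{decay}, we can apply Lemma~\ref{bulk} with $\delta=C\log^{-30}N$ and $T=\log^{20}N$. The error is $O(\log^{-10}N)$ for each interval, so
\begin{equation}\label{mass}
\mu_w(E^+)\to(1-\theta)|w|^2,\qquad\mu_w(E^-)\to\theta|w|^2 .
\end{equation}

Let $k\in E^+$, so that $c/\log N\le\tau\le C\log N$. We estimate $\Lambda_k$ on the blocks that meet the sample, and on their subintervals.

By \eqref{crude}, the blocks with anchor at most $\sqrt N$ contribute at most $N^{1/2+o(1)}$ in all. A shutter or a wall has $\sum|\xi_n|\le Cx^{0.74}$, so it contributes at most $N^{0.74+o(1)}$. The other blocks are barriers with $\eps\le N^{-1/40+o(1)}$. Their chirps that do not sweep $k^*$ satisfy Proposition~\ref{off} with $d=\log^{-9}N$, and each contributes at most $N^{3/4-1/40+o(1)}$. All these contributions add up to less than $N^{0.745}$.

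There remains at most one chirp for each kept $\beta\in\Pi(k^*)$. None of these chirps contains $n$, and Proposition~\ref{on} applies to them with $\eta=0.001$ and $b=\tau^2B_\beta(k^*)$. Let $\alpha$ be the point given by Lemma~\ref{stat}(i). Its chirp lies in $[n+1,N]$ and satisfies the lower bound of Proposition~\ref{on}. By \eqref{tri} and \eqref{rec},
\begin{align*}
\Lambda_k([n+1,N])-\Lambda_k([1,n])
&\ge\tau^2\Big(0.999\,B_\alpha-1.001\sum_{\beta\prec\alpha,\ \beta\text{ kept}}B_\beta\Big)-N^{0.745}\\
&\ge\tau^2B_\alpha/200-N^{0.745}\ \ge\ N^{0.7},
\end{align*}
because $B_\alpha\ge(2^r/r)^{3/4}$.

Now $|U^-_n|\le C\|\cM_{[1,n]}\|$, while $|U_n^+|\ge c\,\omega\|\cM_{[n+1,N]}\|$ by \eqref{wr}. With \eqref{crude}, this yields $|U^-_n|\le N^{-1}|U^+_n|$ on $E^+$. Since $w$ is supported within a bounded distance of $n$,
\[
|w\cdot(-\ii\omega-A)^{-1}f_R|\le C|G_{1N}|\,|U^-_n| .
\]
We have $\omega\ge c/\log N$ on $E^+$, so \eqref{key} gives
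\[
\mu^R_w(E^+)\le C\log^2N\int_{E^+}|U^-_n|^2d\sigma
\le\frac{C\log^2N}{N^2}\int|U^+_n|^2d\sigma\le\frac{C\log^2N}{N^2}.
\]
In the same way $\mu^L_w(E^-)\to0$. By \eqref{mass},
\[
\liminf\mu^L_w(\R_+)\ge(1-\theta)|w|^2,\qquad\liminf\mu^R_w(\R_+)\ge\theta|w|^2 .
\]
The two masses add up to at most $|w|^2$, so they converge to these values. By \eqref{var}, the second assertion of Theorem~\ref{main} is proved.

\section{The current}\label{S4}

By \eqref{key}, we have to show that $N\sigma(\R_+)\to\lambda/(3\pi)$. We start with a bound that holds at all the relevant low frequencies, whatever blocks are present.

\begin{lem}\label{edge}
If $N^{-1/2}\le\omega\le N^{-1/4}$ and $\omega\log^{-25}N\le h\le\omega$, then
\[
\sigma([\omega-h,\omega+h])\le C\omega^2h .
\]
\end{lem}

\begin{proof}
Put $z=\omega+\ii h$. The Laplace transform of \eqref{cos} with $w=e_1$ is
\[
m_1G_{11}(z)=\int\frac{\mu_1(dx)}{x^2-z^2}.
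\]
The integrand has a positive imaginary part, which is at least $c/(\omega h)$ on $[\omega-h,\omega+h]$. Since $\sigma\le C\mu_1$, it suffices to show that $\Im G_{11}(z)\le C\omega$.

Write $z=2\sin(\zeta/2)$, so that $|\zeta|\asymp\omega$ and $\Im\zeta\asymp h\gg1/N$. The symmetric matrix $G^0=(\Phi-z^2)^{-1}$ is given by
\[
G^0_{nn'}=\frac{\sin(n\zeta)\,\sin((N+1-n')\zeta)}{\sin\zeta\,\sin((N+1)\zeta)}\qquad(n\le n').
\]
Hence
\begin{gather*}
|G^0_{nn'}|\le C\omega^{-1}e^{-ch|n-n'|},\qquad|G^0_{n1}|\le Ce^{-chn},\\
|G^0_{nN}|\le C,\qquad G^0_{11}=1+O(\omega).
\end{gather*}
We have $G=G^0+G^0VG$, with the diagonal matrix $V=z^2\xi+\ii\lambda zP$. Using \eqref{decay} for $n'>N^{1/5}$,
\[
\omega\sup_n\sum_{n'}e^{-ch|n-n'|}|\xi_{n'}|\le\omega N^{1/5}+C\frac\omega h\log^{-30}N=o(1).
\]
So $G^0V$ has norm $o(1)$ on $\ell^\infty$, and therefore $\sup_n|G_{n1}|\le C$. Finally,
\[
|G_{11}-G^0_{11}|\le C\omega^2\sum_ne^{-chn}|\xi_n|+C\omega\le C\omega .\qedhere
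\]
\end{proof}

\subsection{Frequencies that are blocked}

Call a frequency $\omega\ge1/N$ \emph{blocked} if $\|\cM_H\|\ge N^4$ for some interval $H\subset[2,N-1]$. For such $\omega$, \eqref{wr} gives $\lambda N^3\le\sum_{n=1}^N|u^-_n|^2$. We integrate against $\sigma$ and use \eqref{key}, to obtain
\begin{equation}\label{blocked}
\sigma(\{\text{blocked frequencies}\})\le2N^{-2}.
\end{equation}

Suppose that $I_l$ meets $[k_-,r^2k_+]$ and that a shutter of type $l$ is inside the sample. By \eqref{allowed}, its anchor satisfies $x\ge N^{0.9}$. For $k\in I_l$ we have $\eps\le x^{-1/20}k=o(\delta_l)$ and $b\ge x^{0.69}k^2/4\ge cx^{0.01}$. By Proposition~\ref{on} and \eqref{crude}, all of $I_l$ is blocked. By Lemma~\ref{stat}(iii), this applies to all of $[k_+,r^2k_+]$.

All higher frequencies are blocked by the wall of Lemma~\ref{stat}(iii). Indeed, let $\eta\asymp\log^{-30}N$ be its parameter, and distinguish three cases.

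If $\omega^2\ge4-\eta$, the one-step transfer matrix of the part where $\xi_n=\eta$ has a trace of modulus at least $2+\eta$.

If $|\omega^2-2|\le\eta$, the two-step matrix of the alternating part has trace $(2-\omega^2)^2-\eta^2\omega^4-2\le-2-\eta^2$. In these two cases, the transfer matrix of the corresponding part has norm at least $e^{c/\eta}\ge N^4$.

In the remaining case $\pi-k\ge\sqrt\eta$ and $|k-\pi/2|\ge\eta/2$, and we assume $k\ge r^2k_+$. The chirp of the wall starts at $\nu^-\le Crk_+=o(k^*)$. Also $\eps=o(\min(k^*,\frac\pi2-k^*))$ and $b\ge N^{0.02}$. So Proposition~\ref{on} applies to the subchirp where $|\nu_n-k^*|\le2\eps$, and $k$ is blocked.

\medskip

We now discard three small sets with the help of Lemma~\ref{edge}. First, $\sigma([0,k_-])\le Ck_-^3=o(1/N)$. Second, at most two shutters meet the sample without being inside it. If such a shutter has type $l$ and $I_l$ meets $[k_-,k_+]$, then $\sigma(I_l)\le Ck_l^2|I_l|\le Cr^{-16}/N$. Third, for open $l$ set
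\[
I'_l=[k_{l+1}+3\delta_l,\,k_l-3\delta_l].
\]
Then $\sigma(I_l\setminus I'_l)\le Ck_l^2\delta_l\le Cr^{-1}\int_{I_l}k^2dk$, and the sum over open $l$ is $o(1/N)$ by Lemma~\ref{stat}(ii). Together with \eqref{blocked}, this shows that
\begin{equation}\label{reduce}
\sigma(\R_+)=\sum_{l\text{ open}}\sigma(I'_l)+o(1/N).
\end{equation}

\subsection{Frequencies that are transmitted}

Let $l$ be open and $k\in I'_l$, so that $k=N^{-1/3+o(1)}$. We claim that
\begin{equation}\label{transp}
\Lambda_k(H)\le N^{-0.01}\qquad\text{for every interval }H\subset[1,N].
\end{equation}
Consider a chirp that meets the sample, in a block with anchor $x\le N^{1+o(1)}$. It has $\eps\le x^{-1/20}k$.

If it belongs to a barrier, Proposition~\ref{off} applies with $d=N^{-o(1)}$ and $b\le N^{1/12+o(1)}$. It gives $\Lambda_k\le N^{-1/4+o(1)}$.

If it belongs to a wall, then $\nu^-=x^{-1/3}\log^2x\ge4k$, and we may take $d=x^{-0.34}$. If it is a shutter, its type $l'$ is different from $l$. When $k_{l'}\ge4k$ we may take $d=k_{l'}/4$, and otherwise $d=\min(k_{l'}/2,\delta_l)$. By \eqref{allowed}, in all these cases $d\ge x^{-0.34}N^{-o(1)}$. Proposition~\ref{off} now gives
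\[
\Lambda_k\le N^{o(1)}\,x^{0.29}k\,\big(1+x^{0.69}k^2\big)\le N^{-0.02+o(1)} .
\]

The same bounds hold on subintervals. By \eqref{crude}, the last two parts of a wall contribute at most $k\log^CN$. Summing over at most $\log^CN$ blocks, we get \eqref{transp}.

\medskip

Apply \eqref{amp} to the real and imaginary parts of $u^-$, and denote their Pr\"ufer variables by $\rho'_n$ and $\rho''_n$. At the left end,
\[
(|\rho'_1|^2+|\rho''_1|^2)\sin^2k=1+\lambda^2\omega^2 .
\]
By \eqref{transp}, $|\rho'_n|^2+|\rho''_n|^2=(1+o(1))k^{-2}$ throughout the sample. The same holds for $u^+$, starting from the right end.

The sample meets at most $\log^CN$ blocks, each of length at most $N^{0.86}$. So it contains an interval $D$ of at least $N^{0.9}$ sites, at distance more than $N^{0.9}$ from the blocks and from the ends. On $D$ the Pr\"ufer variables are constant and $k|D|\to\infty$. Hence the average of $|u^\pm_n|^2$ over $D$ is $(1+o(1))/(2k^2)$. By \eqref{key}, uniformly on the intervals $I'_l$ with $l$ open,
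\[
\frac1{|D|}\sum_{n\in D}\mu_n=\frac{1+o(1)}{\lambda k^2}\,\sigma .
\]
On the other hand, Lemma~\ref{bulk} with $\delta=0$, $R=N^{0.9}$ and $T=R/10$ gives, for $n\in D$,
\[
\mu_n(I'_l)=|I'_l|/\pi+O(N^{-0.45})=(1+o(1))\,|I'_l|/\pi,
\]
because $|I'_l|=N^{-1/3+o(1)}$. Since $k$ is constant on $I_l$ up to a factor $1+o(1)$, and $|I'_l|\sim|I_l|$, we conclude that
\[
\sigma(I'_l)=(1+o(1))\,\frac\lambda\pi\int_{I_l}k^2dk,
\]
uniformly in the open indices $l$. By \eqref{reduce} and Lemma~\ref{stat}(ii), $N\sigma(\R_+)\to\lambda/(3\pi)$. This is \eqref{current}, and Theorem~\ref{main} is proved.

\end{document}
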